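\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\M}{\mathrm M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cl}{Cl}
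\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Split genus 2 Jacobians over fields of given degree]{Endomorphism algebras of geometrically split genus 2 Jacobians over number fields of given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H40, 11G10, 11G15, 14K22}

\begin{abstract}
Fit\'e, Florit and Guitart found the 54 geometric endomorphism algebras of geometrically split genus 2 Jacobians over $\Q$. We solve the same problem over number fields of degree $n$, for every $n$. The answer is unconditional and is expressed through class numbers and Legendre symbols. For instance, exactly 175 algebras occur over quadratic fields. Of the 38 algebras that occur over $\Q$ for abelian surfaces but not for Jacobians, 19 first occur for Jacobians in degree 2 and the other 19 in degree 4.
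\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a genus 2 curve over a number field, and put $\cX(C)=\End(\Jac(C)_\Qbar)\otimes\Q$. Suppose that $\Jac(C)$ is \emph{geometrically split}, that is, $\Qbar$-isogenous to a product of elliptic curves. Then $\cX(C)$ has one of the forms
$$
\Q\times\Q,\qquad \M_2(\Q),\qquad \Q\times M,\qquad M\times M',\qquad \M_2(M),
$$
where $M\neq M'$ are imaginary quadratic fields. Let $\cB_n$ be the set of isomorphism classes of algebras obtained in this way from curves over number fields of degree $n$.

Fit\'e and Guitart \cite{FG18,FG20} proved that geometrically split abelian surfaces over $\Q$ have 92 possible geometric endomorphism algebras. Together with Florit, they then decided which of these come from curves.

\begin{theorem}[{\cite[Thm. 1.2]{FFG}}]\label{theorem: FFG}
The set $\cB_1$ has 54 elements. They are $\Q\times\Q$ and $\M_2(\Q)$; the algebras $\Q\times M$ with $M$ of class number 1; the algebras $\Q(\sqrt{-1})\times\Q(\sqrt{-d})$ with $d=3,7,8$; the algebras $\M_2(M)$ with $M$ of class number 1 or 2; and the algebras $\M_2(\Q(\sqrt{-d}))$ with
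$$
d=84,120,132,168,228,372,408,435,520,532,708,1012,1435.
$$
\end{theorem}

The last list rests on Nakamura's computations with Gross $\Q$-curves, on the enumerations of polarizations in \cite{GHR19} and \cite{Nar22}, and on the certification of individual equations by computer. These steps treat one discriminant at a time.

In this article we determine $\cB_n$ for all $n$. The statement requires some notation. Let $-d$, $h$ and $\chi$ be the discriminant, class number and quadratic character of $M$, and let $-d=\prod_{p\mid d}p^*$ be the factorization into prime discriminants. For an odd prime $p$, put
$$
\nu_p=(p-\chi(p))/2\quad\text{if }p\nmid d,\qquad \nu_p=p\quad\text{if }p\mid d.
$$
Primed symbols refer to $M'$. Put $e=1$ if $-d$ and $-d'$ share a negative prime discriminant, and $e=2$ otherwise. If they share $t$ prime discriminants in all, put
$$
n_0=\frac{2hh'}{2^te},\qquad w=\frac{\#\cO_M^\times\cdot\#\cO_{M'}^\times}{4}.
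$$
Put $a=3$ if 2 is inert in $M$ or in $M'$, and $a=1$ otherwise. Put $b=2$ if $d$ or $d'$ is $\equiv4\pmod 8$, and $b=e$ otherwise. For each prime $p$ define
$$
\gamma_p=\begin{cases}
ab&\text{if }p=2,\\
4&\text{if $p=3$ and }\chi(3)\chi'(3)=-1,\\
e\cdot\operatorname{lcm}(\nu_p,\nu_p')&\text{otherwise.}
\end{cases}
$$

The positive squarefree divisors of $d$ form a subgroup of $\Q^\times/\Q^{\times2}$. Let $S=\langle m_1,m_2\rangle$ be a subgroup of it of order 4. For $m\in S$, let $B_m$ be the definite quaternion algebra over $\Q$ with Brauer class $(-m_1,-m_2)\cdot(-d,m)$. It does not depend on the chosen generators. We call $S$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(S1)] The class of $d$ is not in $S$; every odd prime factor of $d$ divides an element of $S$; and if $d$ is odd, some element of $S$ is $\equiv3\pmod4$.
\item[(S2)] $B_1$ is not isomorphic to $(-1,-d)$.
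\item[(S3)] Whenever $m\in S$, the discriminant of $B_m$ is a prime $p$, and some $k\in S$ equals $p$ or $pd$ modulo squares, the sign
\begin{equation}\label{equation: sign}
\begin{cases}
-(-1)^{v_p(k)}&\text{if }m=1,\\
-(-1)^{v_p(k)}\sgn(p^*)&\text{if }m=k,\\
-(-1)^{v_p(kd)}\sgn(p^*)&\text{otherwise}
\end{cases}
\end{equation}
equals $+1$.
\end{enumerate}
Note that (S1) forces $d$ to have at least three prime factors.

\begin{theorem}\label{theorem: main}
For every $n\geq1$, the set $\cB_n$ consists of the following algebras.
\begin{enumerate}[i)]
\item $\Q\times\Q$, $\M_2(\Q)$, and those $\Q\times M$ for which $h$ divides $n$.
\item Those $M\times M'$ for which $n_0\gamma_p$ divides $wn$ for some prime $p$.
\item Those $\M_2(M)$ for which $\delta(M)$ divides $n$, where
$$
\delta(M)=\begin{cases}
h&\text{if $h$ is odd},\\
h/4&\text{if there is an admissible group for $d$},\\
h/2&\text{otherwise.}
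\end{cases}
$$
\end{enumerate}
\end{theorem}

Part $i)$ is elementary and appears in \S\ref{section: basic}. Part $ii)$ is proved in \S\ref{section: products}. As in \cite{FFG}, the starting point is the Frey--Kani description of split Jacobians by isomorphisms $E[p]\simeq E'[p]$. We compute the Galois orbits of these isomorphisms by class field theory, allowing arbitrary orders and twists.

Part $iii)$ is proved in \S\ref{section: squares}. We describe polarized surfaces by hermitian lattices, as G\'elin, Howe and Ritzenthaler \cite{GHR19} and Narbonne \cite{Nar22} do for maximal orders. Definite quaternion algebras were used in this setting by Rodriguez-Villegas \cite{RV00}. The divisibility of $4n$ by $h$ is in essence due to Fit\'e and Guitart (see \cite[\S2]{FG18} and their appendix to \cite{Nar22}). What is new is a description of the curves that can attain this bound, together with a formula for every local invariant of their Mestre obstruction.

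Admissibility often takes a simpler form.

\begin{corollary}\label{corollary: closed}
If $d$ has exactly three prime factors, then $\delta(M)=h/4$ precisely in the following cases, where $p,q,r$ are odd primes:
\begin{enumerate}[a)]
\item $d=4pq$ or $8pq$, with $p\equiv q\equiv3\pmod4$;
\item $d=4pq$, with $p\equiv q\equiv5\pmod8$ and $\leg pq=1$;
\item $d=8pq$, with $p\equiv q\equiv5\pmod8$;
\item $d=8pq$, with $p\equiv1\pmod4$, $q\equiv3\pmod8$ and $\leg pq=-1$;
\item $d=pqr$, with $p\equiv q\equiv1\pmod4$, $\leg pq=1$ and $\leg rp=\leg rq=-1$.
\end{enumerate}
If $d$ has at least seven odd prime factors, then $\delta(M)=h/4$ if and only if the class group of $M$ has a direct factor of order 2.
\end{corollary}

Applied to the 24 fields with class group $(\Z/2\Z)^2$, this returns the 13 discriminants of Theorem \ref{theorem: FFG}. We thus recover that theorem with no computer calculation beyond the class number tables. The next degree gives the following.

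\begin{corollary}\label{corollary: quadratic}
The set $\cB_2$ has 175 elements. It contains 19 of the 38 algebras of \cite{FG20} that lie outside $\cB_1$. The other 19 lie in $\cB_4$ and not in $\cB_3$.
\end{corollary}

Both corollaries are proved in \S\ref{section: examples}.

\subsection*{Notation and terminology}
Number fields are subfields of $\Qbar\subset\C$, and $G_F=\Gal(\Qbar/F)$. We write $c$ for complex conjugation, $H$ for the Hilbert class field of $M$, and $\Cl=\Gal(H/M)$ for the class group. The Artin map on finite id\`eles of $M$ is $\Art$, and $(\,,\,)_p$ is the Hilbert symbol. For a positive squarefree $m\mid d$, we let $\fm$ be the ideal of $\cO_M$ with $\fm^2=(m)$. We use genus theory and ring class fields as in \cite{Cox89}. In particular, $m\mapsto[\fm]$ maps onto $\Cl[2]$ with kernel generated by the class of $d$, and for $p\mid d$ an ideal class $[\fa]$ multiplies $\sqrt{p^*}$ by $(-d,\Nm\fa)_p$. By base change, $\cB_n\subseteq\cB_{n'}$ whenever $n\mid n'$.

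\section{The basic cases}\label{section: basic}

\subsection{At most one CM factor}
The algebras $\Q\times\Q$ and $\M_2(\Q)$ lie in $\cB_1$. If $C/F$ has $\cX(C)\simeq\Q\times M$, then the unique CM elliptic subcurve of $\Jac(C)$ is defined over $F$. The degree of its $j$-invariant is a multiple of $h$, so $h$ divides $[F:\Q]$.

Conversely, let $y^2=g(x)$ be an elliptic curve with CM by $\cO_M$ over a field $F$ of degree $h$. For $g(z)\neq0$, the Jacobian of $y^2=g(x^2+z)$ is isogenous to the product of this curve and the Jacobian of $y^2=(x-z)g(x)$. The $j$-invariant of the second factor is a nonconstant rational function of $z$, and $F$ contains only finitely many singular moduli. Hence almost every $z\in\Q$ realizes $\Q\times M$. This proves part $i)$ of Theorem \ref{theorem: main}.

\subsection{Gluing and descent}
We will use the following known facts.

\begin{proposition}\label{proposition: gluing}
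Let $F$ be a number field.
\begin{enumerate}[i)]
\item \textup{(\cite[\S1]{FK91})} If $C/F$ has $\cX(C)\simeq M\times M'$, then there are elliptic curves $E,E'$ over $F$, with CM by orders of $M,M'$, and a prime $p$ such that $E[p]\simeq E'[p]$ as $G_F$-modules.
\item \textup{(\cite[\S1]{FK91}, \cite[Prop. 3]{HLP00})} Let $E,E'$ be elliptic curves over $F$ and let $\psi\colon E[p]\to E'[p]$ be a $G_F$-equivariant anti-isometry. The quotient of $E\times E'$ by the graph of $\psi$ is principally polarized. It is the Jacobian of a genus 2 curve over $F$ if $E$ and $E'$ are not $\Qbar$-isogenous. The same holds if $p=2$ and $\psi$ does not come from a $\Qbar$-isomorphism, and then the curve has a nonhyperelliptic involution.
\item \textup{(\cite{CQ05})} A genus 2 curve over $\Qbar$ with more than two automorphisms has a model over its field of moduli.
\item \textup{(Bolza, see \cite{CQ05})} The automorphism group of a genus 2 curve over $\Qbar$ is never cyclic of order 4 or 6.
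\end{enumerate}
\end{proposition}

\section{Products of nonisogenous CM elliptic curves}\label{section: products}

If $\{d,d'\}=\{3,4\}$, then $n_0\gamma_2=w=6$ and $M\times M'\in\cB_1$, so part $ii)$ of Theorem \ref{theorem: main} holds. From now on we assume that $d>4$. Thus $w=\#\cO_{M'}^\times/2$. The three lemmas below also hold with $M$ and $M'$ interchanged.

\subsection{Class fields}
Let $\cO_f\subset M$ be the order of conductor $f$, with discriminant $\Delta=-df^2$, ring class field $H_f$ and class number
$$
h_f=\frac{hf}{[\cO_M^\times:\cO_f^\times]}\prod_{\ell\mid f}\left(1-\frac{\chi(\ell)}{\ell}\right).
$$
Let $X_f=\operatorname{Hom}(\Gal(H_f/\Q),\{\pm1\})$, and let $\chi_x$ be the character of $\Q(\sqrt x)$. By genus theory, $X_f$ is generated by the $\chi_{p^*}$ for odd $p\mid df$ and by the group
$$
Y_f=\begin{cases}
1&\text{if $d$ is odd and }4\nmid f,\\
\langle\chi_{-4}\rangle&\text{if $d$ is odd and $v_2(f)=2$, or $v_2(d)=2$ and $4\nmid f$},\\
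\langle\chi_{2^*}\rangle&\text{if $8\mid d$ and $f$ is odd},\\
\langle\chi_{-4},\chi_8\rangle&\text{otherwise.}
\end{cases}
$$

\begin{lemma}\label{lemma: degrees}
Let $j,j'$ be singular moduli for $\cO_f,\cO'_{f'}$. Put $I=X_f\cap X'_{f'}$, and let $I^+$ be its subgroup of even characters. Then $[H_fH'_{f'}:\Q]=4h_fh'_{f'}/\#I$. The field $\Q(j,j',\sqrt{dd'})$ has index 2 in $H_fH'_{f'}$ and contains neither $M$ nor $M'$. It equals $\Q(j,j')$ if and only if $I\neq I^+$. Consequently
$$
N(f,f'):=[\Q(j,j'):\Q]=h_fh'_{f'}/\#I^+.
$$
\end{lemma}

\begin{proof}
It is well known that $H_f\cap H'_{f'}$ is multiquadratic (cf. \cite[\S2.2.1]{BGT}). Indeed, elements outside $G_{MM'}$ act on it with order at most 2. The action of an element of $G_{MM'}$ is both inverted and centralized by any element of $G_{M'}\setminus G_M$, so it too has order at most 2.

Hence $\Gal(H_fH'_{f'}/\Q)$ is the fiber product of the two Galois groups over the dual of $I$. The stabilizers of $j$ and $j'$ in these two groups are generated by conjugates $\tau,\tau'$ of $c$. The pair $(\tau,\tau')$ always lies in the fiber product, whereas $(\tau,1)$ and $(1,\tau')$ do so exactly when $I=I^+$. All the claims follow.
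\end{proof}

In particular $N(1,1)=n_0$, and for $f=f'=1$ the degree of $\sqrt{dd'}$ over $\Q(j,j')$ is $e$.

\begin{lemma}\label{lemma: 2torsion}
Let $E/\Q(j)$ have invariant $j$ and CM by $\cO_f$, where $\Delta\neq-4$. If $\Delta$ is odd, the sign of the Galois action on $E[2]\setminus\{0\}$ is $\chi$. If $\Delta$ is even, then $\Q(j,E[2])$ is a quadratic extension of $\Q(j)$, generated by a singular modulus of conductor $2f$. This extension is $\Q(j,\sqrt d)$ if $d$ is odd and $f=2$, or if $8\mid d$ and $f=1$.
\end{lemma}

\begin{proof}
The module $E[2]$ is free of rank one over $\cO_f/2$, and Galois acts semilinearly. If $\Delta$ is odd, this ring is $\F_4$ or $\F_2\times\F_2$. Linear automorphisms are then even permutations, and antilinear ones are transpositions.

If $\Delta$ is even, $E[2]$ has a unique $\cO_f$-stable line, so $[\Q(j,E[2]):\Q(j)]\leq2$. The quotient of $E$ by another line has conductor $2f$, and $h_{2f}=2h_f$. In the last two cases of the statement, the even character $\chi_d$ lies in $X_{2f}\setminus X_f$.
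\end{proof}

Now let $E/\Q(j)$ and $E'/\Q(j')$ have invariants $j,j'$ and CM by $\cO_f,\cO'_{f'}$. Put $F_1=\Q(j,j')$. For a prime $p$, the group $G_{F_1}$ acts on
$$
\Psi=\Aut(E'_\Qbar)\backslash\Isom(E[p],E'[p])/\Aut(E_\Qbar),
$$
and twisting $E$ or $E'$ does not change this action.

\begin{lemma}\label{lemma: commutator}
Let $u\in(\cO_f\otimes\Z_p)^\times$. Suppose that $u$ is a square or that $p\nmid d'$. Then some element of $G_{F_1}$ acts on $\Psi$ as composition with $u/\bar u$.
\end{lemma}

\begin{proof}
Let $\sigma\in G_M$ lift $\Art(u)$. By hypothesis $(-d',u\bar u)_p=1$, so $\sigma\in G_{M'}$. Take $\tau\in G_{M'}\setminus G_M$. The commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ is trivial on $(M')^{\rm ab}$ and equals $\Art(u/\bar u)$ on $M^{\rm ab}$. By the main theorem of complex multiplication it fixes $j$ and $j'$. Up to automorphisms of the curves, it acts trivially on $E'[p]$ and as $\bar u/u$ on $E[p]$.
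\end{proof}

\subsection{The divisibility}

\begin{proposition}\label{proposition: divisibility}
Let $E,E'$ be elliptic curves over $F$ with CM by orders of $M,M'$. If $E[p]\simeq E'[p]$ as $G_F$-modules, then $n_0\gamma_p$ divides $w[F:\Q]$.
\end{proposition}

\begin{proof}
A curve of conductor $f$ has, for each $f_0\mid f$, a canonical isogeny of degree $f/f_0$ to a curve of conductor $f_0$. We may therefore assume that $f$ and $f'$ are powers of $p$. For the same reason $F\supseteq F_1\supseteq F_0$, where $F_0$ is generated by two singular moduli of conductor 1 and has degree $n_0$. Put $k=[F:F_0]$. We must prove that $\gamma_p\mid wk$. Since $G_F$ fixes an element of $\Psi$, some $G_{F_1}$-orbit in $\Psi$ has length dividing $k$.

\emph{Case $p=2$.} We first show that $a\mid wk$. We may assume that $w\neq3$ and, by symmetry, that 2 is inert in $M$. If $f>1$, then 3 divides $N(f,f')/n_0$. If $f=1$, the group $(\cO_M/2)^\times$ of order 3 acts freely on $\Psi$, and it preserves every orbit by Lemma \ref{lemma: commutator}. In both cases $3\mid k$.

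To show that $b\mid wk$, we assume that $w\neq2$ and $k$ is odd, and we prove that $b=1$. The sign characters of $E[2]$ and $E'[2]$ agree on $G_F$, hence on $G_{F_1}$. If $\Delta$ and $\Delta'$ are odd, Lemma \ref{lemma: 2torsion} gives $\sqrt{dd'}\in F$. Then $\sqrt{dd'}\in F_0$ and $b=e=1$. If exactly one of them is odd, then $M$ or $M'$ lies in a field generated by one singular modulus for each of the two fields, against Lemma \ref{lemma: degrees}. If both are even, Lemma \ref{lemma: 2torsion} gives
\begin{equation}\label{equation: N}
N(2f,f')=N(f,2f')=N(2f,2f').
\end{equation}

Suppose that $d\equiv4\pmod8$. Then $X_2=X_1$, so $N(2,g)=2N(1,g)$ for all $g$. This contradicts \eqref{equation: N} if $f=1$, and makes $k$ even if $f>1$. The same applies to $d'$.

Suppose that $e=2$. Then all common characters of odd conductor are even, so the groups $I^+$ in question can differ only by the presence of $\chi_8$. Thus \eqref{equation: N} forces $\chi_8\in Y_{2f}\setminus Y_f$ and $\chi_8\in Y'_{2f'}\setminus Y'_{f'}$. It follows that the odd number $N(f,f')/n_0$ equals $(h_f/h)(h'_{f'}/h')$. Now $\chi_8\in Y_{2f}\setminus Y_f$ means either that $d$ is odd and $f=4$, or that $2^*=-8$ and $f=1$. The first option makes $h_f/h$ even. So $-8$ is a prime discriminant of $M$, and likewise of $M'$, contradicting $e=2$.

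\emph{Case $p$ odd, $p\nmid\Delta\Delta'$.} Here $f=f'=1$. Let $T$ be the group of elements of norm 1 in $\cO_M/p$, of order $2\nu_p$, and define $T'$ similarly. Let $\Omega\subset\Isom(E[p],E'[p])/\{\pm1\}$ be the preimage of an orbit of length dividing $k$. Then $\#\Omega$ divides $wk$. By Lemma \ref{lemma: commutator} and Hilbert's Theorem 90, $\Omega$ is stable under $T$ and under $T'$.

The field $HH'$ is unramified at $p$, hence linearly disjoint from $\Q(\zeta_p)$. So if $e=2$, some $\sigma\in G_{F_0}$ fixes $\zeta_p$ and $M'$ but not $M$. It acts on $E'[p]$ through $T'$, and on $E[p]$ by an antilinear map of determinant 1. This map therefore stabilizes $\Omega$, and together with $T$ it generates a group of order $4\nu_p$. For either value of $e$ we obtain, modulo $\pm1$, a group of order $e\nu_p$ acting freely on $\Omega$. The same holds for $e\nu'_p$. Hence $e\cdot\operatorname{lcm}(\nu_p,\nu_p')$ divides $wk$.

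This suffices unless $p=3$, $\chi(3)\chi'(3)=-1$ and $e=1$. In that situation $\chi=\chi'$ on $G_{F_0}$. Consider the curve for whose CM field 3 is inert. The projective image $P$ of $G_F$ on its 3-torsion lies in the group $D$ of semilinear automorphisms of $\F_9$ modulo $\pm1$. This group is dihedral of order 8, and its center is the kernel of $(\chi,\det)$. An element of $G_F$ killed by $(\chi,\det)$ acts on the 3-torsion of the other curve by an element of norm 1 in $\F_3\times\F_3$, that is, by $\pm1$. So $P$ meets the center trivially, and $\#P\leq2$. But $(\chi,\det)$ maps $G_{F_0}$ onto $\{\pm1\}^2$. Hence $k$ is even, which suffices if $w=2$. If $w=1$, all twists are quadratic, so the projective representation extends to $G_{F_0}$. Its image surjects onto $D$ modulo the center, and is therefore $D$. Hence $4\mid k$.

\emph{Case $p$ odd, $p\mid\Delta\Delta'$.} Let $E_1$ be one of the two curves whose discriminant $\Delta_1$ is divisible by $p$. Let $E_2$ be the other, and let $\chi_1,\chi_2$ be the characters of their CM fields. By Lemma \ref{lemma: commutator} with $u=(1+\sqrt{\Delta_1})^2$, every orbit is stable under a unipotent group of order $p$. This group acts freely on $\Psi$ unless $p=d'=3$, when $w=3$. Thus $p\mid wk$.

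On $E_1[p]$ the endomorphism $\sqrt{\Delta_1}$ has kernel and image equal to one line $L$. If Galois acts on $E_1[p]/L$ by $\alpha$, it acts on $L$ by $\alpha\chi_1$. An element with $\chi_2=-1$ has trace zero on $E_2[p]$. So $(\chi_1,\chi_2)$ does not take the value $(1,-1)$ on $G_F$, and $[FMM':F]\leq2$. Therefore the degree over $F_0$ of any intermediate field of $FMM'/F_0$ divides $2k$. Taking $HH'$, we get $e\mid k$.

Suppose that $p\nmid d$. We claim that $H_p\subseteq FMM'$. This is clear if $f>1$. If $f=1$, then $G_{FMM'}$ acts on $E[p]$ through $(\cO_M/p)^\times$ with equal eigenvalues, hence by scalars. All $p$-isogenies from $E$ are then defined over $FMM'$, which gives the claim. By Lemma \ref{lemma: degrees},
\begin{equation}\label{equation: Hp}
[H_pH':F_0]=\frac{4e\nu_p}{\iota\cdot\#(\cO_M^\times/\{\pm1\})},\qquad\text{where }\iota=\begin{cases}2&\text{if }p\mid d',\\1&\text{if }p\nmid d'.\end{cases}
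\end{equation}
So $e\nu_p\mid wk$, and even $2e\nu_p\mid wk$ if $p\nmid d'$. The same reasoning applies with $M$ and $M'$ interchanged. Together these divisibilities give $\gamma_p\mid wk$.
\end{proof}

\subsection{The realizable degrees}

\begin{proposition}\label{proposition: realize}
For every prime $p$, the algebra $M\times M'$ occurs in degree $n_0\gamma_p/w$.
\end{proposition}

\begin{proof}
Suppose that $G_F\subseteq G_{F_1}$ fixes the class in $\Psi$ of an anti-isometry $\psi$. The conjugates of $\psi$ define a cocycle with values in $\Aut(E'_\Qbar)$ if $p$ is odd, and in $\Aut(E'_\Qbar)/\{\pm1\}$ if $p=2$. In the second case the cocycle lifts to $\Aut(E'_\Qbar)$ by Kummer theory. After twisting $E'$ we may thus assume that $\psi$ is equivariant, and Proposition \ref{proposition: gluing} gives a curve over $F$. By Proposition \ref{proposition: divisibility}, it is enough to find such an $F$ of degree at most $n_0\gamma_p/w$. We take $f=f'=1$ unless otherwise stated.

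\emph{Case $p=2$, $b=2$.} The set $\Psi$ has $6/w$ elements, which settles $a=3$. If $a=1$, both 2-torsion modules have a Galois stable line. The two isomorphisms matching these lines give a stable set of $2/w$ classes.

\emph{Case $p=2$, $b=1$.} If 2 is inert in both fields, the two sign characters agree on $G_{F_1}$. The three isomorphisms of a given parity then give a stable set of $3/w$ classes. Otherwise, take conductor 2 for a field of odd discriminant and conductor 1 for a field of even discriminant. Then $[F_1:\Q]=n_0a/w$. By Lemma \ref{lemma: 2torsion} both 2-torsion fields over $F_1$ equal $F_1(\sqrt d)$, so the two modules are isomorphic.

\emph{Case $p$ odd, $\chi(p)\chi'(p)=1$.} Fix a ring isomorphism $\cO_M/p\simeq\cO_{M'}/p$. Since the norm to $\F_p^\times$ is onto, the anti-isometries compatible with it form a torsor under $T$. They give $\nu_p/w$ classes, and this set is stable over $F_1(\sqrt{dd'})$, which has degree $n_0e$.

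\emph{Case $p$ odd, $\chi(p)\chi'(p)=-1$.} If $p=3$, Galois acts through a 2-group on the $12/w$ classes of anti-isometries. So some orbit has length at most $4/w$. If $p\geq5$, then $\gamma_p=e(p^2-1)/4$ is a multiple of 6, hence of $\gamma_2$, and the statement follows from the case $p=2$ by base change.

\emph{Case $p$ odd, $p\mid dd'$.} Take conductor 1 for a field in which $p$ ramifies, and conductor $p$ otherwise. By Lemma \ref{lemma: degrees} and \eqref{equation: Hp}, the field $F_2=F_1(\sqrt{dd'})$ has degree $n_0e$, $n_0e\nu_p$ or $n_0e\nu'_p/w$, according as $p$ divides both discriminants, only $d'$, or only $d$. As above, the two $p$-torsion modules have stable lines $L,L'$, with characters $\alpha\chi,\alpha'\chi'$ on the lines and $\alpha,\alpha'$ on the quotients. On $G_{F_2}$ we have $\chi=\chi'$, and comparing determinants gives $\alpha/\alpha'=\pm1$.

Choose an anti-isometry taking $L$ to $L'$. There are $p$ anti-isometries inducing the same maps on the line and on the quotient, and their classes form a $G_{F_2}$-stable set. If $p=d'=3$, they form a single class. In each case we get degree at most $n_0\gamma_p/w$.
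\end{proof}

Propositions \ref{proposition: gluing}, \ref{proposition: divisibility} and \ref{proposition: realize} prove part $ii)$ of Theorem \ref{theorem: main}.

\section{Squares of CM elliptic curves}\label{section: squares}

\subsection{Hermitian lattices}
Let $V$ be a two-dimensional $M$-vector space with a positive definite hermitian form $\phi$, linear in the first variable. Put $\langle x,y\rangle=\Tr_{M/\Q}(\phi(x,y)/\sqrt{-d})$. We call a $\Z$-lattice $\Lambda\subset V$ \emph{modular} if its dual $\Lambda^\vee$ for this alternating form is a rational multiple of $\Lambda$. The torus $A(\Lambda)=(V\otimes\mathbb R)/\Lambda$ is then a principally polarized abelian surface. Every principally polarized surface with endomorphism algebra $\M_2(M)$ arises in this way from its rational homology. The isomorphisms $A(\Lambda)\to A(\Lambda')$ are the similitudes of $V$ taking $\Lambda$ to $\Lambda'$. We write $F_\Lambda$ for the field of moduli of $A(\Lambda)$.

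Fix a nonzero alternating $M$-bilinear form $\det$ on $V$, and define an antilinear map $J$ by $\det(x,y)=\phi(x,Jy)$. In an orthogonal basis one finds that $J^2=-r$ with $r\in\Q_{>0}$, and that $\phi(Jx,Jy)=r\overline{\phi(x,y)}$. The centralizer $B$ of $J$ in $\End_M(V)$ is the commutant of the quaternion algebra $M\oplus MJ$, so
$$
B\simeq(-d,-r).
$$
The adjoint of $b\in B$ is its quaternionic conjugate $\bar b$. Every similitude commutes with $J$ up to a scalar of norm 1. By Hilbert's Theorem 90, the group of similitudes is therefore $M^\times B^\times$.

If $\sigma\in G_M$ lifts $\Art(s)$, there are isomorphisms of polarized surfaces
\begin{equation}\label{equation: CM}
{}^\sigma\!A(\Lambda)\simeq A(s^{-1}\Lambda),\qquad {}^c\!A(\Lambda)\simeq A(J\Lambda),
\end{equation}
which carry the Galois conjugate of each $b\in B$ to $b$. The first is the main theorem of complex multiplication \cite[Ch. 5]{Shi71}. The second is given by $J$, since $c$ reverses the complex structure and the sign of the Riemann form.

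If $\Lambda$ is an $\cO_M$-module, the definition of $J$ gives
\begin{equation}\label{equation: dual}
(J\Lambda)^\vee=\det(\Lambda,\Lambda)^{-1}\Lambda.
\end{equation}
So a modular $\cO_M$-lattice satisfies $J\Lambda=\fa\Lambda$ for a fractional ideal $\fa$. By \eqref{equation: CM}, it has $M\not\subseteq F_\Lambda$.

Now let $\Lambda$ be any modular lattice, with multiplier ring $\cO\subset M$ and ring class field $H_\cO$. Define
$$
G_\Lambda=\{b\in B^\times: b\Lambda=s\Lambda\text{ for some finite id\`ele $s$ of $M$}\}/\Q^\times.
$$
Sending $b$ to the class of $s$ defines a homomorphism $\theta\colon G_\Lambda\to\Pic(\cO)=\Gal(H_\cO/M)$. Its kernel is $\Aut(A(\Lambda))/\cO^\times$. Let $W$ be the image of $G_\Lambda$ in $\Cl$.

\begin{lemma}\label{lemma: moduli}
The field $F_\Lambda M$ is the subfield of $H_\cO$ fixed by $\theta(G_\Lambda)$, and so it contains $H^W$. The reduced norm of $b\in G_\Lambda$ is, modulo squares, a squarefree divisor $m$ of $d$, and the image of $b$ in $W$ is $[\fm]$. The group $W$ is contained in $\Cl[2]$ and has order at most 4.
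\end{lemma}

\begin{proof}
The first claim follows from \eqref{equation: CM}. Scale $b$ so that its reduced norm $m$ is a squarefree integer. Taking determinants in $b\cO_M\Lambda=s\cO_M\Lambda$ shows that the ideal of $s$ has square $(m)$. This gives the second claim and the inclusion $W\subseteq\Cl[2]$. Finally, $G_\Lambda$ normalizes the order of $B$ that stabilizes $\Lambda$. It is thus a finite subgroup of $\mathrm{SO}_3(\mathbb R)$, and can be generated by two elements.
\end{proof}

\subsection{Degrees $h$ and $h/2$}
The next result extends the gluing construction of \cite[Prop. 2.4]{FFG}.

\begin{proposition}\label{proposition: half}
The algebra $\M_2(M)$ lies in $\cB_h$. If $h$ is even, it lies in $\cB_{h/2}$.
\end{proposition}

\begin{proof}
For $d=3$ use $y^2=x^6+1$. Otherwise let $E$ have CM by $\cO_M$, and glue $E$ to itself along an automorphism $\psi$ of $E[2]$ of order 3. Over $\Q(j(E))$ the conjugates of $\psi$ lie in $\{\psi,\psi^{-1}\}$, and exchanging the factors identifies these two gluings. So the field of moduli of the resulting curve lies in $\Q(j(E))$. Proposition \ref{proposition: gluing} gives the first claim.

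Let $h$ be even. For an integral ideal $\fa$ and an element $u\in\cO_M$, both of odd norm, put
$$
\Lambda=\{(x,y)\in\cO_M\times\fa: y\equiv ux\bmod 2\},\qquad \phi=\operatorname{diag}(1,1/\Nm\fa).
$$
Then $A(\Lambda)$ is obtained by gluing $\C/\cO_M$ and $\C/\fa$ along their 2-torsion by $u$. It is a Jacobian if $\fa$ is not principal, or if $\fa=\cO_M$ and $u\not\equiv1\bmod2$. The curve then has a model over $F_\Lambda$, which has degree $h/\#W$. It remains to arrange that $W\neq1$.

If the ideal $\fp$ above some odd prime $p\mid d$ is not principal, take $\fa=\fp$ and $u=1$. The similitude $(x,y)\mapsto(y,px)$ takes $\Lambda$ to $\fp\Lambda$.

Otherwise $d=4p$ with $p\equiv1\pmod4$ prime. Take $\fa=\cO_M$ and $u=\sqrt{-p}$. The ideal $\fq=(2,1+u)$ is not principal. The similitude $(x,y)\mapsto(x+y,x-y)$ sends the basis $v_1=(1,u)$, $v_2=(0,2)$ of $\Lambda$ to
$$
(1+u)v_1+\left(\tfrac{1+p}2-u\right)v_2,\qquad 2v_1-(1+u)v_2.
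$$
All four coefficients lie in $\fq$ and the determinant is $-2$. So the image of $\Lambda$ is $\fq\Lambda$.
\end{proof}

\subsection{The obstruction in degree $h/4$}

\begin{proposition}\label{proposition: obstruction}
Suppose that $A(\Lambda)=\Jac(C)$, that $\#W=4$, and that $M\not\subseteq F_\Lambda$. Then the reduced norms of the elements of $G_\Lambda$ form a group $S$ of order 4 that satisfies \textup{(S1)}. Let $F\supseteq F_\Lambda$ be a field whose degree is an odd multiple of $h/4$. Then $C$ has a model over $F$ if and only if $S$ is admissible.
\end{proposition}

\begin{proof}
\emph{Step 1: automorphisms.} Here $d>4$, so $\cO^\times=\{\pm1\}$. The rotation group $G_\Lambda$ preserves a lattice and has $W\simeq(\Z/2\Z)^2$ as a quotient. It is therefore dihedral of order 4, 8 or 12. Its commutator subgroup is cyclic of index 4, and so equals $\ker\theta=\Aut(C)/\{\pm1\}$.

If $\#G_\Lambda=12$, then $\Aut(C)$ is cyclic of order 6. If $\#G_\Lambda=8$, then $\ker\theta$ is generated by the square of an element of order 4 of $B^\times/\Q^\times$. This square is represented by some $i\in B$ with $i^2=-1$. The corresponding automorphism is $\alpha i$ with $\alpha\in M^\times$ and $\alpha^2=\pm1$. Hence $\alpha=\pm1$, and $\Aut(C)$ is cyclic of order 4. Proposition \ref{proposition: gluing} excludes both cases.

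Thus $\Aut(C)=\{\pm1\}$ and $G_\Lambda\simeq S\simeq W$. In particular $d\notin S$. The nontrivial elements of $G_\Lambda$ are represented by pairwise anticommuting quaternions $b_m$ with $b_m^2=-m$, for $m\in S\setminus\{1\}$. So $B\simeq B_1$.

\emph{Step 2: the Galois action on $B$.} Put $\Gamma=\Gal(H_\cO/F_\Lambda)$. It is generated by $\theta(G_\Lambda)$ and one element outside $\Pic(\cO)$. Since $\Gal(H_\cO/\Q)$ is generalized dihedral, $\Gamma\simeq(\Z/2\Z)^3$. It maps injectively to $\Gal(H/\Q)$, and we identify it with its image. The field $K=H^\Gamma$ is contained in $F_\Lambda$ and has degree $h/4$.

For $\sigma\in G_{F_\Lambda}$ there is an isomorphism $\mu_\sigma\colon{}^\sigma C\to C$, unique up to sign. By \eqref{equation: CM}, the map $b\mapsto\mu_\sigma\,{}^\sigma b\,\mu_\sigma^{-1}$ on $B$ is conjugation by a similitude. This defines a homomorphism $\rho\colon G_{F_\Lambda}\to B^\times/\Q^\times$. On $G_{F_\Lambda M}$ it is given by $\rho(\sigma)=\theta^{-1}(\sigma|_{H_\cO})$, again by \eqref{equation: CM}. So $\rho$ factors through $\Gamma$. As $\mathrm{SO}_3(\mathbb R)$ does not contain $(\Z/2\Z)^3$, we have
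$$
\Gamma=W\times\langle\tau_0\rangle,\qquad\rho(\tau_0)=1,\qquad\rho([\fm])=b_m\quad(m\neq1).
$$

Write $\tau_0=\Art(s)c$. The equality $\rho(\tau_0)=1$ says that $J\Lambda=\alpha s\Lambda$ for some $\alpha\in M^\times$. Let $\fa$ be the ideal of $\alpha s$. Applying $J$ twice gives $r=\Nm\fa$, so $B\simeq(-d,-\Nm\fa)$. In particular, $B$ is split at all primes not dividing $d$. Moreover, $c$ multiplies $\sqrt{p^*}$ by $\sgn(p^*)=(-d,-1)_p$. Writing $\epsilon_p$ for the local invariant in $\{\pm1\}$, we obtain
\begin{equation}\label{equation: genus}
\tau_0[\fm]\text{ multiplies }\sqrt{p^*}\text{ by }\epsilon_p(B_m),\qquad\text{for all $m\in S$ and $p\mid d$.}
\end{equation}

\emph{Step 3: condition \textup{(S1)}.} If $d$ is odd, then $(-m_1,-m_2)_2=1$ by Step 2. This means that some element of $S$ is $\equiv3\pmod4$.

Suppose that an odd prime $p\mid d$ divides no element of $S$. If $b_m\Lambda_p=s\Lambda_p$, then $s^2\in\cO_p^\times$. Since $p$ is ramified, $\cO_{M,p}^\times/\cO_p^\times$ is a $p$-group, and so $s\in\cO_p^\times$. Thus $\Lambda_p$ is a module over $\Z_p[b_{m_1},b_{m_2}]\simeq\M_2(\Z_p)$. Let $e_{ij}$ be the matrix units, and scale $\langle\,,\,\rangle$ so that $\Lambda_p$ is self-dual. We have $\bar e_{11}=e_{22}$ and $\bar e_{21}=-e_{21}$. Hence $\langle x,e_{21}y\rangle$ is a unimodular symmetric form on $e_{11}\Lambda_p$. For this form on the $M_p$-line $e_{11}V_p$, the adjoint of $\alpha\in M_p$ is $\bar\alpha$. So it is a multiple of the norm form, and its determinant is $d$ modulo squares. This contradicts $v_p(d)=1$.

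\emph{Step 4: the obstruction.} By Weil's criterion, $C$ descends to $F$ if and only if the cocycle $\mu_\sigma\,{}^\sigma\!\mu_\tau\,\mu_{\sigma\tau}^{-1}$ is trivial in $H^2(G_F,\{\pm1\})\subset\operatorname{Br}(F)$. This class is Mestre's obstruction \cite{Mes91}. We compute it on the tangent space, a device used in \cite[\S4]{Rib94}.

The $\mu_\sigma$ induce semilinear operators on the tangent space of $\Jac(C)$, which compose up to this cocycle. The obstruction is therefore the class of the algebra of $G_F$-invariant endomorphisms of the tangent space. The algebra of all its endomorphisms is $B\otimes\Qbar$, with Galois acting on $B$ through $\rho$. Choose $a_m\in K^\times$ such that $\Gamma$ acts on $\sqrt{a_m}\in H$ and on $b_m$ by the same character. The invariant elements $b_m\otimes\sqrt{a_m}$ show that the obstruction is $Q\otimes_KF$, where
$$
Q=(-ka_k,-la_l)_K
$$
for any two distinct $k,l\in S\setminus\{1\}$. Since $[F:K]$ is odd, it vanishes if and only if $Q$ is split at every place of $K$.

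\emph{Step 5: the local invariants.} Let $P$ be a place of $H$. Let $v$ and $p\leq\infty$ be the places of $K$ and $\Q$ below it, and let $Z\subset\Gal(H/\Q)$ be its decomposition group. If $p$ is finite and $p\nmid d$, then $k,l$ are units and $\sqrt{a_k},\sqrt{a_l}$ generate unramified extensions of $K_v$. So $Q_v\simeq B\otimes K_v$ is split.

If $p=\infty$, then $Z$ is generated by a conjugate $\tau_P$ of $c$. If $p\mid d$, then $Z\simeq(\Z/2\Z)^2$ is generated by the inertia involution $\tau_P\notin\Cl$ and by $[\fp]$. Here $[\fp]\neq1$ because $d$ has at least three prime factors. Suppose that $Z\not\subseteq\Gamma$. The characters of $Z\cap\Gamma$ extend to $Z$, so $Q_v$ comes from a quaternion algebra over $\Q_p$. As $[K_v:\Q_p]$ is even, $Q_v$ is split.

It remains to treat the places with $Z\subseteq\Gamma$. For these, $\tau_P=\tau_0[\fm]$ with $m\in S$. Two elements of $\Gal(H/\Q)\setminus\Cl$ are conjugate if and only if they agree modulo $\Cl^2$, that is, on the genus field. So \eqref{equation: genus} tells us which $m$ occur as $P$ varies above $p$.

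For $p=\infty$, the element $m$ occurs if and only if $B_m\simeq(-1,-d)$. The algebra $Q_v$ is then nonsplit exactly when $a_k$ and $a_l$ are positive at $v$, that is, when $m=1$. Hence $Q$ is split at all infinite places if and only if (S2) holds.

For $p\mid d$, inertia negates $\sqrt{p^*}$ and fixes the square roots of the other prime discriminants. So $m$ occurs if and only if $B_m$ has discriminant $p$ and $[\fp]\in W$. The second condition says that some $k\in S$ equals $p$ or $pd$ modulo squares. We use this $k$ in the formula for $Q$, and take $l=m$ if $m\neq1,k$.

We have $K_v=\Q_p$ and $H_P=\Q_p(\sqrt{-d},\sqrt u)$, where $\Q_p(\sqrt u)$ is the unramified quadratic extension. The element $\tau_P$ fixes $\sqrt u$. The element $[\fp]$ fixes $\sqrt{-d}$ and $\sqrt{a_k}$, and negates $\sqrt{a_l}$. Modulo squares it follows that
$$
(a_k,a_l)=(1,u),\quad(1,-du),\quad(-d,u)\qquad\text{for }m=1,\ k,\ l\text{ respectively}.
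$$
Since $B_m$ is ramified at $p$, we have $(-k,-l)_p=-(-d,m)_p$. Using also $(x,u)_p=(-1)^{v_p(x)}$, we find that in the three cases the invariant of $Q_v$ is
\begin{align*}
(-k,-lu)_p&=-(-1)^{v_p(k)},\\
(-k,ldu)_p&=-(-d,k)_p(-k,-d)_p(-1)^{v_p(k)}=-(-1)^{v_p(k)}\sgn(p^*),\\
(kd,-lu)_p&=-(-d,l)_p(-d,-l)_p(-1)^{v_p(kd)}=-(-1)^{v_p(kd)}\sgn(p^*).
\end{align*}
These are the signs \eqref{equation: sign}. Hence $Q$ is split at all finite places if and only if (S3) holds.
\end{proof}

\subsection{Construction of the lattices}

\begin{proposition}\label{proposition: existence}
Every group $S$ satisfying \textup{(S1)} arises in Proposition \ref{proposition: obstruction} from a lattice $\Lambda$ with $[F_\Lambda:\Q]=h/4$.
\end{proposition}

\begin{proof}
By (S1), $B_1$ is split at the primes not dividing $d$. So $M$ splits it, and $B_1\simeq(-d,-r)$ for some $r>0$. Taking $\phi=\operatorname{diag}(1,1/r)$, we get $B\simeq B_1$. Choose anticommuting $b_{m_1},b_{m_2}\in B$ with squares $-m_1,-m_2$. We look for a modular $\cO_M$-lattice that each $b_{m_i}$ multiplies by an ideal. This is a local problem, and any given lattice solves it at almost all primes.

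Let $p\nmid d$. Write $B\otimes\Q_p=\End(U)$ and $V_p=M_p\otimes U$, where $U=\Q_p^2$. The restriction of $\phi$ to $U$ is $\mathrm{SL}(U)$-invariant. It is therefore the unit $\sqrt{-d}$ times a $\Q_p$-valued alternating form. Take $\Lambda_p=\cO_{M,p}\otimes U_0$, where $U_0$ is a lattice stable under the order $\Z_p[b_{m_1},b_{m_2}]$. Then $\Lambda_p$ is modular and $b_{m_i}\Lambda_p=\Lambda_p$.

Let $p\mid d$. Consider the $(p+1)$-regular tree of homothety classes of $\cO_{M,p}$-lattices $L\subset V_p$. The maps $b_{m_1},b_{m_2},J$ act on it as commuting involutions. They preserve the parity of the valuation of $\det(L,L)$, so they act without inversion and have a common fixed vertex $[L]$. By \eqref{equation: dual}, a vertex fixed by $J$ satisfies $L^\vee=\fp^\kappa L$ for some $\kappa$, and $L$ is modular exactly when $\kappa$ is even. Comparing indices shows that $\kappa$ has opposite parities at adjacent vertices fixed by $J$.

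If $p=2$, the 2-group generated by our involutions also fixes one of the three neighbors of $[L]$. One of these two fixed vertices is modular.

If $p$ is odd, we claim that $\kappa$ is even. Suppose not, and use the uniformizer $\pi=\sqrt{-d}$. Then $\pi^\kappa\phi$ induces a nondegenerate alternating form on $L/\fp L$. Let $J'$ be the product of $J$ and a power of $\pi$ such that $J'L=L$. Since $\phi(x,J'x)=0$ for all $x$, the map $J'$ preserves every line of $L/\fp L$. So it acts there as a nonzero scalar. By (S1), we may assume that $p\mid m_1$. Then $b_{m_1}/\pi$ is an automorphism of $L$ that anticommutes with $J'$, which is impossible as $p$ is odd.

The resulting lattice $\Lambda$ has $W=\{[\fm]:m\in S\}$, of order 4 because $d\notin S$. As $\Lambda$ is an $\cO_M$-module, $M\not\subseteq F_\Lambda$ and $[F_\Lambda:\Q]=h/4$. If $A(\Lambda)$ were a polarized product, the $j$-invariants of its factors would have degree at most $2[F_\Lambda:\Q]<h$, which is absurd. So it is a Jacobian.
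\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}, part $iii)$]
Propositions \ref{proposition: half}, \ref{proposition: obstruction} and \ref{proposition: existence} show that $\M_2(M)\in\cB_{\delta(M)}$.

Conversely, let $C$ be defined over a field $F$ of degree $n$, with $\Jac(C)_\Qbar\simeq A(\Lambda)$. By Lemma \ref{lemma: moduli}, $h/\#W$ divides $[FM:M]$, which divides $n$. If $h$ is odd, then $W=1$ and $h\mid n$. If $h$ is even and $h/2$ divides $n$, there is nothing to prove. In the remaining case $\#W=4$, the degree $n$ is an odd multiple of $h/4$, and $M\not\subseteq F$. Proposition \ref{proposition: obstruction} then provides an admissible group, so $\delta(M)=h/4$ divides $n$.
\end{proof}

\section{Explicit examples}\label{section: examples}

Let $S$ satisfy (S1), and let $p\mid d$ be odd. Exactly one nontrivial element $m_{(p)}$ of $S$ is prime to $p$, and
\begin{equation}\label{equation: symbols}
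\epsilon_p(B_m)=\leg{-m_{(p)}}p(-d,m)_p.
\end{equation}
By Hilbert reciprocity, (S2) thus says that $\leg{m_{(p)}}p=-1$ for some odd $p\mid d$.

\subsection{Proof of Corollary \ref{corollary: closed}}
Let $p,q,r$ be the prime factors of $d$, where $r=2$ if $d$ is even. If $d$ is odd, (S1) allows us to assume that $p\equiv q\equiv1\pmod4$. Put
$$
x=\leg pq,\quad y=\leg qp,\quad u=\leg rp,\quad v=\leg rq,\quad s=\leg{-1}p,\quad s'=\leg{-1}q.
$$
The table lists, up to exchanging $p$ and $q$, all groups satisfying (S1). For each it gives the elements $k$ attached to $p,q,r$ in (S3), and the pairs $(\epsilon_p(B_m),\epsilon_q(B_m))$ computed from \eqref{equation: symbols} as $m$ runs through $S$ in the order shown.
\begin{center}
\footnotesize
\begin{tabular}{llll}
$d$&$S$&$k$&Invariants at $p$ and $q$\\\hline
$4pq$&$1,p,2q,2pq$&$p,p,2pq$&$(suy,s'x),\ (su,s'),\ (s,s'v),\ (sy,s'vx)$\\
$8pq$&$1,p,q,pq$&$p,q,pq$&$(sy,s'x),\ (su,s'),\ (s,s'v),\ (suy,s'vx)$\\
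$8pq$, $pqr$&$1,rp,rq,pq$&$rq,rp,pq$&$(suy,s'vx),\ (su,s'),\ (s,s'v),\ (sy,s'x)$\\\hline
\end{tabular}
\end{center}
The discriminant of $B_m$ is $p$, $q$ or $r$ when the pair is $(-1,1)$, $(1,-1)$ or $(1,1)$ respectively. Condition (S2) says that the first pair differs from $(s,s')$. Substituting in \eqref{equation: sign}, we find that each row is admissible exactly under the following conditions.
\begin{center}
\footnotesize
\begin{tabular}{llll}
Row&$s=s'=-1$&$s=s'=1$&$s=1$, $s'=-1$\\\hline
1&$x=-1$&$x=1$, $u=v=-1$&does not arise\\
2&always&$x=u=v=-1$&$x=v=-1$\\
3&never&$x=1$, $u=v=-1$&$u=1$, $x=v=-1$\\\hline
\end{tabular}
\end{center}
When $s=s'=-1$, exchanging $p$ and $q$ changes the sign of $x$. This gives the list $a)$--$e)$.

Now let $d$ have at least seven odd prime factors. The group $\Cl$ has a direct factor of order 2 if and only if $\Cl[2]\not\subseteq\Cl^2$. By genus theory, this holds if and only if $\leg\ell p=-1$ for two distinct primes $\ell,p\mid d$ with $p$ odd. If there is no such pair, (S2) always fails.

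If there is such a pair, at least five odd prime factors of $d$ differ from $\ell$ and $p$. Let $d_3$ be the product of two of them that are congruent modulo 4. Let $d_1$ be $p$ times a third, and let $d_2$ be the product of the rest. The pairwise products of the entries of $(\ell d_1,d_2,d_3)$ generate a group of order 4, and so do those of $(d_1,\ell d_2,d_3)$. Each nontrivial element of these groups is divisible by at least two odd prime factors of $d$ and is prime to at least two others. So neither group contains $d$, and (S3) is vacuous. If $d$ is odd, both contain $d/d_3\equiv3\pmod4$. Thus both satisfy (S1). Their elements $m_{(p)}$ are $d_2d_3$ and $\ell d_2d_3$, so one of them satisfies (S2).\qed

\begin{remark}
For $d=280$ the groups satisfying (S1) are $\langle5,7\rangle$ and $\langle10,14\rangle$. For both, the sign \eqref{equation: sign} is $-1$ exactly at 2 and 7. The obstruction is thus the quaternion algebra of discriminant 14. This agrees with the computation from Igusa--Clebsch invariants in \cite[\S4.3]{FFG}.
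\end{remark}

\subsection{Proof of Corollary \ref{corollary: quadratic}}
We use the lists of imaginary quadratic fields of class number 1, 2, 4 and 8. They have 9, 18, 54 and 131 members, and they are complete by \cite{Wat04}. Part $i)$ of Theorem \ref{theorem: main} contributes $2+27=29$ algebras to $\cB_2$.

In part $ii)$, the numbers $h$ and $h'$ divide $n_0$, which must divide 2. The 36 pairs with $h=h'=1$ have $n_0=1$ and $e=2$. We find $\gamma_p/w\leq2$ for the 15 pairs $\{d,d'\}$ containing 3 or 4 (take $p=2$ or $p=3$), for $\{7,8\}$ (take $p=2$), and for $\{8,11\}$ (take $p=3$). For the other 19 pairs we have $w=1$ and $\gamma_3=4$, and every $\gamma_p$ is at least 4. These pairs therefore first occur in degree 4.

If $n_0=2$, we need $\gamma_p=w$ for some $p$. This fails if $h=h'=2$, since then $e=2$ and $w=1$. For $h=2$ and $h'=1$ it holds in exactly 15 cases:
\begin{center}
\footnotesize
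\begin{tabular}{lll}
$d'$&$p$&$d$\\\hline
3&3&15, 24, 51, 123, 267\\
4&2&15, 20, 24, 40, 52, 88, 148, 232\\
8&2&40, 232\\\hline
\end{tabular}
\end{center}
So part $ii)$ contributes $17+15=32$ algebras.

Part $iii)$ contributes the 81 fields with $h\mid4$, and the fields with $h=8$ that have an admissible group. Among the 56 discriminants with $h=8$ and three prime factors, Corollary \ref{corollary: closed} selects 20. Those of type $a)$ have
\begin{gather*}
d=264,\,276,\,308,\,456,\,552,\,564,\,616,\,852,\,868,\\
1032,\,1128,\,1204,\,1288,\,1672,\,1992,\,2212,\,2632,
\end{gather*}
and those of type $b)$ have $d=580,\,2020,\,3172$. There are 13 discriminants with $h=8$ and four prime factors. For each of them, \eqref{equation: symbols} shows that the group below is admissible.
\begin{center}
\footnotesize
\begin{tabular}{rl|rl|rl}
$d$&$S$&$d$&$S$&$d$&$S$\\\hline
420&$\langle7,30\rangle$&1320&$\langle15,33\rangle$&1995&$\langle35,285\rangle$\\
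660&$\langle3,110\rangle$&1380&$\langle3,230\rangle$&3003&$\langle39,231\rangle$\\
840&$\langle15,21\rangle$&1428&$\langle3,238\rangle$&3315&$\langle65,255\rangle$\\
1092&$\langle7,78\rangle$&1540&$\langle7,110\rangle$&&\\
1155&$\langle55,105\rangle$&1848&$\langle21,33\rangle$&&\\\hline
\end{tabular}
\end{center}
Altogether, $\#\cB_2=29+32+81+20+13=175$.

By \cite[\S1]{FFG}, the 38 algebras of \cite{FG20} outside $\cB_1$ are 33 products with $h=h'=1$ and five algebras $\M_2(M)$ with $h=4$. The five matrix algebras and 14 of the products lie in $\cB_2$. The remaining 19 products are those found above to first occur in degree 4.\qed

\end{document}
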